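# A short proof of global existence and convergence for the Galtung–Raynaud scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galtung and Raynaud introduced a variational semi-discretization of the two-component Camassa–Holm system. They proved that it has unique global solutions and that these converge to the conservative solution. Their proof constructs four discrete Green's functions by Poincaré–Perron theory, evolves them as extra unknowns, and estimates them through their sign properties. We replace this machinery by one integration-by-parts estimate. The estimate is uniform in the mesh size, allows particles to collide, and also covers the continuous system. We also give a short construction of the discrete initial data, which removes the assumption that the energy measure has no singular continuous part.

## 1. Introduction

The two-component Camassa–Holm system is

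$$u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx}+\rho\rho_x=0,\qquad \rho_t+(\rho u)_x=0 .$$

We take $u\in H^1(\mathbb R)$ and $\bar\rho=\rho-\rho_\infty\in L^2(\mathbb R)$, where $\rho_\infty\ge0$ is a constant. Conservative solutions are defined beyond wave breaking by an ordinary differential equation in Lagrangian variables. This approach is due to Bressan–Constantin [BC] and Holden–Raynaud [HR] for $\rho=0$; for the system we follow Grunert–Holden–Raynaud [GHR].

### Previous results

Galtung and Raynaud [GR] derived a semi-discrete scheme from a discrete action principle. Their main result has three parts:

- global existence and uniqueness, with a mesh-independent bound (Theorem 5.7);
- convergence whenever the initial data converge (Theorem 6.1);
- existence of convergent discrete data, if the singular part of the energy measure is purely atomic (Theorem 7.1).

I know of no other proof of these results. The numerical study [GG] of the periodic scheme uses the same Green's function formulation. Cohen and Raynaud [CR] prove convergence of a different Lagrangian scheme, for a scalar equation.

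The difficulty is to invert a discrete momentum operator whose coefficient vanishes when particles collide, and to bound the inverse uniformly in the mesh size.

### What is new

The main new step is Proposition 2. The momentum operator is a nonnegative weight plus a skew-adjoint operator, so it controls a weighted $L^2$ norm. The weight may vanish, but it differs from $1$ by the derivative of a bounded function. One more integration by parts therefore removes it.

| Ingredient of [GR] | Replacement |
|---|---|
| Transfer matrices, Poincaré–Perron theorems, Wronskians | Proposition 2 |
| Sign, monotonicity and norm estimates for four kernels; a Young inequality for operators | Proposition 2 |
| An auxiliary system in eleven unknowns and propagation of its identities | Picard's theorem in the four original unknowns |
| Existence and Lipschitz estimates for the limit system, from [GHR] | The case of mesh size zero |
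| Analysis of the collision set under dyadic refinement | A cellwise correction of averages |

The conclusions are also slightly stronger. Convergent discrete data exist for every finite energy measure and along every sequence of meshes. Moreover, the convergence proof needs no uniform $\ell^\infty$ bound on difference quotients, whereas such bounds enter the constants in [GR].

No result on the Camassa–Holm equations is used in the proofs. As in [GR], the conservative solution is by definition the solution of the continuous Lagrangian system.

Several ideas are borrowed. The first energy identity is the usual one for Friedrichs' symmetric positive systems [F]. The invariance argument in Section 4 follows [HR, GHR]. The staggered interpolation, and the idea of inserting the discrete solution into the continuous equation, come from [GR]. Relaxing the energy constraint to an inequality for discretized data appears in [CR]. Section 7 uses a standard argument for inverses of band matrices [DMS].

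## 2. The scheme and the theorem

Let $\varepsilon>0$ be the mesh size and $D_\pm v_j=\pm(v_{j\pm1}-v_j)/\varepsilon$. The unknowns are the displacement $\zeta_j=y_j-j\varepsilon$, the velocity $U_j$, the cumulative energy $H_j$, and a density variable $r_j$ (called $\bar r_j$ in [GR]). The scheme is

$$\dot\zeta_j=U_j,\qquad \dot U_j=-Q_j,\qquad \dot H_j=-U_jR_{j-1},\qquad \dot r_j=-\rho_\infty D_+U_j,$$

where

$$(D_+y_j)Q_j-D_-R_j=U_jD_+U_j,\qquad (D_+y_j)R_j-D_+Q_j=D_+H_j+\rho_\infty r_j .$$

### One notation for the scheme and its limit

Let $V=\{v\in C_b(\mathbb R):v'\in L^2\}$, with norm $\|v\|_\infty+\|v'\|_2$. Let

$$E=V\times H^1\times V\times L^2,$$

with the sum norm $\|\cdot\|$. For $X=(\zeta,U,H,r)\in E$ we always write

$$a=1+\zeta',\qquad b=U',\qquad h=H'.$$

For $\varepsilon>0$, the *cells* are the intervals $[j\varepsilon,(j+1)\varepsilon)$. Let $V_\varepsilon$ and $H^1_\varepsilon$ be the subspaces of functions affine on each cell, and $L^2_\varepsilon$ the subspace of functions constant on each cell. Let $E_\varepsilon\subset E$ be the corresponding closed subspace. For continuous $v$, let $Iv$ be its piecewise affine interpolant. Let $v^-$ and $v^+$ be the step functions equal on each cell to the value of $v$ at the left and right endpoint, respectively.

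For $\varepsilon=0$, take the whole spaces and put $Iv=v^-=v^+=v$.

As in [GR], identify $\zeta_j,U_j,H_j,Q_j$ and $R_{j-1}$ with the values at $j\varepsilon$ of piecewise affine functions, and $r_j$ with a step function. The scheme becomes

$$\dot X=F_\varepsilon(X):=\big(U,\,-Q,\,-I(UR),\,-\rho_\infty b\big),\tag{1}$$

where $w=(Q,R)\in (H^1_\varepsilon)^2$ solves

$$L^\varepsilon_\zeta w:=(aQ^--R',\ aR^+-Q')=(U^-b,\ h+\rho_\infty r).\tag{2}$$

For $\varepsilon=0$, this is exactly the continuous Lagrangian system of [GR, §4.1].

Let $\mathcal A_\varepsilon$ be the set of $X\in E_\varepsilon$ for which, almost everywhere, $a\ge0$, $h\ge0$ and

$$2ah=(U^-a)^2+b^2+r^2.\tag{3}$$

The energy of such an $X$ is $\mathcal E=\int h\le2\|H\|_\infty$. Let $\mathcal B_\varepsilon\subset\mathcal A_\varepsilon$ be the subset on which also $a+h>0$ almost everywhere. For $\varepsilon>0$ this is the set $\mathcal B$ of [GR] with the kernels omitted. The $\ell^\infty$ conditions imposed there are automatic, since $\ell^2\subset\ell^\infty$.

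### Eulerian data

An *Eulerian datum* consists of $u\in H^1$, $\bar\rho\in L^2$, and a finite positive measure $\mu$ whose absolutely continuous part has density $m=\frac12(u^2+u_x^2+\bar\rho^2)$. Its Lagrangian form is

$$y(\xi)=\sup\{x:x+\mu((-\infty,x))<\xi\},\qquad X=\big(y-\xi,\ u\circ y,\ \xi-y,\ (\bar\rho\circ y)y'\big).\tag{4}$$

### The main theorem

**Theorem.**

**(A) Global existence.** *For every $\varepsilon\ge0$ and every datum in $\mathcal A_\varepsilon$, the system (1)–(2) has a unique solution $X\in C^1([0,\infty),E_\varepsilon)$. The sets $\mathcal A_\varepsilon$ and $\mathcal B_\varepsilon$ are invariant, $\mathcal E$ is conserved, and*

$$\|X(t)\|\le C\|X(0)\|.$$

*Here $C$ depends only on upper bounds for $t$, $\mathcal E$, $\rho_\infty$ and $\|\zeta(0)\|_\infty$.*

**(B) Convergence.** *Let $0<\varepsilon\le1$. Let $X_\varepsilon$ and $X$ be the discrete and continuous solutions with data in $\mathcal A_\varepsilon$ and $\mathcal A_0$, both of norm at most $M$. Then*

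$$\sup_{0\le t\le T}\|X_\varepsilon(t)-X(t)\|\le C(M,T,\rho_\infty)\big(\|X_\varepsilon(0)-X(0)\|+\varepsilon N_\varepsilon\big),\tag{5}$$

*where $N_\varepsilon=\|a_\varepsilon(0)+h_\varepsilon(0)\|_\infty\le1+M\varepsilon^{-1/2}$. If data in $\mathcal A_\varepsilon$ converge in $E$ as $\varepsilon\to0$, then their limit lies in $\mathcal A_0$, and the solutions converge to the corresponding continuous solution in $C([0,T],E)$ for every $T$.*

**(C) Initial data.** *Every $X\in\mathcal B_0$ is the limit in $E$, as $\varepsilon\to0$, of explicit data $X_\varepsilon\in\mathcal B_\varepsilon$. This applies to (4) for every Eulerian datum.*

**(D) Kernels.** *For $\varepsilon>0$, statements (A)–(C) also hold for the formulation in [GR], in which the four Green's kernels are additional unknowns.*

Section 7 recalls that formulation and states (D) in detail. Kernels play no part in the proofs of (A)–(C).

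## 3. The estimate

The following facts are checked cell by cell:

$$\|v\|_2\le\|v^\pm\|_2\le\sqrt3\,\|v\|_2\qquad(v\in H^1_\varepsilon),\tag{6}$$

$$\|v-v^\pm\|_2\le\varepsilon\|v'\|_2,\qquad \|v-v^\pm\|_\infty\le\sqrt\varepsilon\,\|v'\|_2\qquad(v\in V),\tag{7}$$

$$(I(vz))'=v^-z'+v'z^+\qquad(v,z\in V_\varepsilon).\tag{8}$$

By (6), our norm on $E_\varepsilon$ is equivalent to the grid norm of [GR], uniformly in $\varepsilon$. By (8),

$$\|I(vz)\|_V\le\|v\|_\infty\|z\|_V+\|z\|_\infty\|v'\|_2.\tag{9}$$

Also by (8), we may integrate by parts: $\int v^-z'=-\int v'z^+$ whenever both integrands are integrable and $vz$ vanishes at $\pm\infty$. We use $\|v\|_\infty\le\|v\|_{H^1}$ without comment.

**Lemma 1.** *Let $\varepsilon\ge0$, $v\in H^1_\varepsilon$, $\zeta\in V_\varepsilon$ and $a=1+\zeta'$. For either choice of sign,*

$$\|v\|_\infty^2\le2\int|v^\pm v'|,\qquad \int(v^\pm)^2\le\int a(v^\pm)^2+4\|\zeta\|_\infty\int|v^\pm v'|.$$

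*Proof.* Put $\phi=I(v^2)$. Then $\phi'=(v^-+v^+)v'$ and $(v^+-v^-)v'\ge0$, so

$$2v^-v'\le\phi'\le2v^+v'.$$

Since $\phi$ vanishes at $\pm\infty$, the positive and negative parts of $\phi'$ both have integral $\frac12\|\phi'\|_1$. Hence, for either sign,

$$\|v\|_\infty^2=\sup\phi\le\tfrac12\|\phi'\|_1\le2\int|v^\pm v'|.$$

The second claim follows from

$$\int(1-a)(v^\pm)^2=-\int\zeta'\phi^\pm=\int\zeta^\mp\phi'\le\|\zeta\|_\infty\|\phi'\|_1.\qquad\square$$

**Proposition 2.** *Let $\varepsilon\ge0$ and $\zeta\in V_\varepsilon$, with $a=1+\zeta'\ge0$. For $w=(Q,R)\in(H^1_\varepsilon)^2$ put*

$$\hat w=(Q^-,R^+),\qquad f=L^\varepsilon_\zeta w,\qquad J=\int|f|\,|\hat w|,\qquad K=1+8\|\zeta\|_\infty,$$

*where $|\cdot|$ is the Euclidean norm. Then*

$$\int a|\hat w|^2\le J,\qquad \|Q\|_\infty^2+\|R\|_\infty^2\le4J,\tag{10}$$

$$\|w\|_{H^1}\le(2K+1)\|f\|_2+2\sqrt J\,\|\zeta'\|_2.\tag{11}$$

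*Moreover, $L^\varepsilon_\zeta:(H^1_\varepsilon)^2\to(L^2_\varepsilon)^2$ is invertible, and its inverse has norm at most $2K+1+2\sqrt K\|\zeta'\|_2$.*

*Proof.* We have $f=a\hat w-(R',Q')$. Take the scalar product with $\hat w$ and integrate. Since $\int(Q^-R'+Q'R^+)=0$,

$$\int a|\hat w|^2=\int f\cdot\hat w\le J.$$

The equation also gives $|w'|=|a\hat w-f|$. Therefore

$$\int\big(|Q^-Q'|+|R^+R'|\big)\le\int|\hat w|\,|w'|\le\int a|\hat w|^2+J\le2J.$$

Apply Lemma 1 to $Q$ with the sign $-$ and to $R$ with the sign $+$, and add. This gives the second bound in (10), and also

$$\|\hat w\|_2^2\le KJ.$$

Since $J\le\|f\|_2\|\hat w\|_2$, we obtain $\|\hat w\|_2\le K\|f\|_2$ and $J\le K\|f\|_2^2$. Now (11) follows from

$$\|w\|_2\le\|\hat w\|_2,\qquad \|w'\|_2\le\|\hat w\|_2+\|\zeta'\|_2\|\hat w\|_\infty+\|f\|_2.$$

Inserting the bound on $J$ into (11) gives

$$\|w\|_{H^1}\le\big(2K+1+2\sqrt K\|\zeta'\|_2\big)\|L^\varepsilon_\zeta w\|_2 .$$

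It remains to prove surjectivity. We use the method of continuity [GT, Theorem 5.2]: if the operators on a line segment of bounded operators between Banach spaces are uniformly bounded below, and one endpoint is onto, then so is the other. The last inequality holds with the same constant for all $L^\varepsilon_{\theta\zeta}$ with $0\le\theta\le1$, because $1+\theta\zeta'\ge0$. At $\theta=0$ the operator, viewed as acting on $\hat w$, is the identity plus the skew-adjoint operator $\hat w\mapsto-(R',Q')$. It is therefore onto. $\square$

**Corollary 3.** *The map $F_\varepsilon$ is defined and locally Lipschitz on an open set $\Omega_\varepsilon\subset E_\varepsilon$ containing $\{a\ge0\}$. On $\{a\ge0,\ \|X\|\le M\}$ it is Lipschitz, with a constant depending only on $M$ and $\rho_\infty$.*

*Proof.* We have $\|L^\varepsilon_{\zeta_1}-L^\varepsilon_{\zeta_2}\|\le\|\zeta_1'-\zeta_2'\|_2$. So the set $\Omega_\varepsilon$ on which $L^\varepsilon_\zeta$ is invertible is open, and the inverse is locally bounded there. The identity

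$$L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$$

shows that the inverse is Lipschitz on any set where it is bounded. Proposition 2 bounds it on $\{a\ge0,\ \|X\|\le M\}$. By (9), all other operations in (1)–(2) are bounded linear or bilinear maps, uniformly in $\varepsilon$. $\square$

## 4. Global existence: proof of (A)

By Corollary 3 and Picard's theorem, there is a unique maximal solution in $\Omega_\varepsilon$, defined on an interval $[0,T^*)$.

**Step 1: invariance.** Differentiate (1) in space and use (2) and (8):

$$\dot a=b,\qquad \dot b=h+\rho_\infty r-aR^+,\qquad \dot h=\big((U^-)^2-R^+\big)b-U^-Q^-a.$$

Also $\dot r=-\rho_\infty b$ and $\dot U^-=-Q^-$. After integrating in time and applying Fubini's theorem, we may read these as ordinary differential equations at almost every fixed $\xi$. They give

$$\frac d{dt}(ah)=bh+(U^-)^2ab-abR^+-U^-Q^-a^2=\frac12\frac d{dt}\big((U^-a)^2+b^2+r^2\big).$$

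Thus (3) persists. In particular $ah\ge0$ and $b^2\le2ah$, so $s=a+h$ satisfies $|a|,|b|\le|s|$. On a compact time interval it follows that $|\dot s|\le\Lambda|s|$, where

$$\Lambda=\sup_t\big(1+\|U\|_\infty^2+\|R\|_\infty+\|U\|_\infty\|Q\|_\infty\big).$$

Hence $s$ vanishes either for all times or for none, and

$$e^{-\Lambda t}s(0)\le s(t)\le e^{\Lambda t}s(0).\tag{12}$$

Together with $ah\ge0$, this shows that $\mathcal A_\varepsilon$ and $\mathcal B_\varepsilon$ are invariant. The energy $\mathcal E=H(+\infty)-H(-\infty)$ is constant, because $\dot H=-I(UR)$ holds in $V$ and $UR$ vanishes at $\pm\infty$.

**Step 2: pointwise bounds.** From (3),

$$|U^-b|\le h,\qquad |r|\le\sqrt{2ah}.$$

For the first inequality, use $2a|U^-b|\le(U^-a)^2+b^2$ where $a>0$, and $b=0$ where $a=0$. Lemma 1 now gives $\|U\|_\infty^2\le2\mathcal E$.

The right side $f$ of (2) satisfies $|f|\le2h+\rho_\infty\sqrt{2ah}$. By Cauchy–Schwarz and (10),

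$$J\le2\mathcal E\|\hat w\|_\infty+\rho_\infty\sqrt{2\mathcal E}\Big(\int a|\hat w|^2\Big)^{1/2}\le\big(4\mathcal E+\rho_\infty\sqrt{2\mathcal E}\big)\sqrt J.$$

So $J$, $\|Q\|_\infty$, $\|R\|_\infty$ and $\Lambda$ are bounded in terms of $\mathcal E$ and $\rho_\infty$ alone. Also,

$$\|\zeta(t)\|_\infty\le\|\zeta(0)\|_\infty+t\sqrt{2\mathcal E}.$$

**Step 3: continuation.** Let $C$ denote constants with the dependence stated in (A). By Step 2, $K\le C$, $J\le C$ and $\|f\|_2\le C\|X\|$. Then (11) gives $\|w\|_{H^1}\le C\|X\|$. By (9) and the pointwise bounds on $U$ and $R$,

$$\|F_\varepsilon(X)\|\le C\|X\|.$$

Gronwall's inequality yields $\|X(t)\|\le C\|X(0)\|$.

If $T^*$ were finite, $\dot X$ would be bounded, so $X(t)$ would have a limit as $t\uparrow T^*$. This limit has $a\ge0$ and hence lies in $\Omega_\varepsilon$. The solution could then be continued, a contradiction. $\square$

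## 5. Convergence: proof of (B)

In this section $C$ depends only on $M$, $T$ and $\rho_\infty$. The bound on $N_\varepsilon$ follows from $\|v\|_\infty\le\varepsilon^{-1/2}\|v\|_2$ for $v\in L^2_\varepsilon$.

Fix $t\le T$. Write $X_\varepsilon(t)=(\zeta,U,H,r)$, and let $w=(Q,R)$ solve (2). By Section 4, including (12),

$$\|X(t)\|+\|X_\varepsilon(t)\|+\|w\|_{H^1}\le C,\qquad \|a\|_\infty+\|b\|_\infty\le CN_\varepsilon.$$

Since $a\ge0$, the continuous version of (2) at the *same* point $X_\varepsilon(t)$ has a solution $w_0=(Q_0,R_0)$. Subtracting the two equations gives

$$L^0_\zeta(w-w_0)=\big(a(Q-Q^-)-b(U-U^-),\ a(R-R^+)\big).$$

By (7) and Proposition 2, $\|w-w_0\|_{H^1}\le C\varepsilon N_\varepsilon$.

The function $d=UR-I(UR)$ vanishes at the grid points. By (8),

$$|d'|=|(U-U^-)R'+b(R-R^+)|\le\varepsilon|b|\,|R'|.$$

Hence $\|d\|_V\le(1+\sqrt\varepsilon)\|d'\|_2\le C\varepsilon N_\varepsilon$. Therefore

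$$\|F_\varepsilon(X_\varepsilon)-F_0(X_\varepsilon)\|=\big\|\big(0,\ Q_0-Q,\ U(R_0-R)+d,\ 0\big)\big\|\le C\varepsilon N_\varepsilon.$$

By Corollary 3 for $F_0$,

$$\|\dot X_\varepsilon-\dot X\|\le C\|X_\varepsilon-X\|+C\varepsilon N_\varepsilon,$$

and Gronwall's inequality proves (5).

Finally, suppose that data in $\mathcal A_\varepsilon$ converge in $E$ to $(\zeta,U,H,r)$. By (7), $U_\varepsilon^-\to U$ uniformly. Along a subsequence, $a_\varepsilon,b_\varepsilon,h_\varepsilon,r_\varepsilon$ converge almost everywhere. So the limit lies in $\mathcal A_0$. Since $\varepsilon N_\varepsilon\le\varepsilon+M\sqrt\varepsilon$, the solutions converge by (5). $\square$

## 6. Initial data: proof of (C)

Let $P$ denote averaging over cells. We use the standard facts that, as $\varepsilon\to0$, $Pv\to v$ almost everywhere and in norm for $v\in L^1$ or $v\in L^2$. Since $(Iv)'=Pv'$, it follows with (7) that $Iv\to v$ in $V$ for $v\in V$, and in $H^1$ for $v\in H^1$.

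Let $X\in\mathcal B_0$ and put $p=h-\frac12U^2a$. Then (3) reads

$$2ap=b^2+r^2.$$

Where $a=0$ we have $p=h>0$. Thus $0\le p\le h$ and $\max(a,p)>0$ almost everywhere, and $p\in L^1\cap L^2$. By Jensen and Cauchy–Schwarz,

$$q:=(Pb)^2+(Pr)^2\le\big(P\sqrt{2ap}\big)^2\le2(Pa)(Pp).$$

We restore equality by lowering the smaller factor. On each cell, subtract

$$\lambda=\min(Pa,Pp)-\frac{q}{2\max(Pa,Pp)}$$

from the smaller of $Pa$ and $Pp$ (from $Pp$ in a tie), and leave the other unchanged. Call the results $a_\varepsilon$ and $p_\varepsilon$. They are nonnegative, not both zero, and satisfy $2a_\varepsilon p_\varepsilon=q$.

We have $0\le\lambda\le Pp$, and almost everywhere

$$\lambda\to\min(a,p)-\frac{ap}{\max(a,p)}=0.$$

Since $\lambda\le\min(\lambda,p)+|Pp-p|$, dominated convergence gives $\lambda\to0$ in $L^1\cap L^2$.

Put $h_\varepsilon=p_\varepsilon+\frac12(U^-)^2a_\varepsilon$ and define

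$$\zeta_\varepsilon=I\zeta-\int_{-\infty}^\xi(Pa-a_\varepsilon),\qquad U_\varepsilon=IU,\qquad H_\varepsilon=H(-\infty)+\int_{-\infty}^\xi h_\varepsilon,\qquad r_\varepsilon=Pr.$$

Then $1+\zeta_\varepsilon'=a_\varepsilon$ and $U_\varepsilon'=Pb$. So (3) and the positivity conditions hold by construction.

Since $0\le Pa-a_\varepsilon\le\lambda$, we have $\zeta_\varepsilon\to\zeta$ in $V$. Also $U_\varepsilon\to U$ in $H^1$, $r_\varepsilon\to r$ in $L^2$, and $p_\varepsilon\to p$ in $L^1\cap L^2$. By (7), $(U^-)^2\to U^2$ in $L^1\cap L^\infty$. Hence

$$h_\varepsilon=p_\varepsilon+\tfrac12(U^-)^2(1+\zeta_\varepsilon')\to h\quad\text{in }L^1\cap L^2,$$

and $H_\varepsilon\to H$ in $V$. Thus $X_\varepsilon\in\mathcal B_\varepsilon$ and $X_\varepsilon\to X$ in $E$.

It remains to check that (4) lies in $\mathcal B_0$. This is standard [HR, GHR], and we include the argument.

The function $y$ is the generalized inverse of $\Phi(x)=x+\mu((-\infty,x))$. It is nondecreasing and 1-Lipschitz, and $0\le\xi-y\le\mu(\mathbb R)$. Hence $a,h\ge0$, $a+h=1$, $\int h\le\mu(\mathbb R)$, and $H=-\zeta\in V$.

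Outside a Borel null set $Z$ we have $\Phi'=1+m$. Where $y\notin Z$, this gives $a=1/(1+m\circ y)$, that is, $h=(m\circ y)a$. On $y^{-1}(Z)$ we have $a=0$ almost everywhere, since $\int_{y^{-1}(Z)}y'=|Z|=0$. In both cases $2ah=2(m\circ y)a^2$. This is (3), by the chain rule $b=(u_x\circ y)a$. Finally, $b^2+r^2\le2h$ and

$$\int U^2=\int U^2(a+h)\le\|u\|_2^2+\|u\|_\infty^2\,\mu(\mathbb R).$$

So $X\in\mathcal B_0$. $\square$

**Remark.** For the data (4), the construction gives $N_\varepsilon\le1+\frac12\|u\|_\infty^2$, so the last term in (5) is $O(\varepsilon)$. Also, $r=0$ gives $r_\varepsilon=0$, so data for the scalar Camassa–Holm equation are approximated by scalar data.

## 7. The formulation with kernels: proof of (D)

Fix $\varepsilon>0$, and regard $\hat w$ and the right side $f$ of (2) as pairs of sequences. Then (2) reads $L\hat w=f$, where

$$L=\begin{pmatrix}a&-D_-\\-D_+&a\end{pmatrix}.$$

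In [GR] the unknowns include four kernels, acting by $(gv)_j=\varepsilon\sum_i g_{i,j}v_i$. They lie in the space $\ell^*$ with norm

$$\sup_i\varepsilon\sum_j|g_{i,j}|+\sup_{i,j}|g_{i,j}|.$$

For fixed $\varepsilon$ this is equivalent to the operator norm on $\ell^1$. So the matrix

$$G=\begin{pmatrix}g&\kappa\\ \gamma&k\end{pmatrix}$$

ranges over the Banach algebra $\mathcal M$ of bounded operators on $\ell^1\times\ell^1$.

The system of [GR, §4.2] is (1), with (2) replaced by

$$\hat w=Gf,\qquad \dot G=-G\,b\,G,\tag{13}$$

where $b$ acts by multiplication. Their set $\mathcal B$ consists of the pairs $(X,G)\in\mathcal B_\varepsilon\times\mathcal M$ with

$$LG=\mathrm{Id},\qquad g^\top=g,\qquad k^\top=k,\qquad \gamma^\top=-\kappa.\tag{14}$$

The precise form of (D) is as follows.

**Proposition 4.** *For each $X\in\mathcal A_\varepsilon$, exactly one $G\in\mathcal M$ satisfies (14), namely $G=L^{-1}$. With this initial datum, the system (1), (13) has exactly one $C^1$ solution in $E_\varepsilon\times\mathcal M$. It is $(X(t),L(t)^{-1})$, where $X(t)$ is the global solution from (A).*

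*Proof.* By Proposition 2, $L$ is invertible on $\ell^2\times\ell^2$. With operator norms taken on this space, put $c=\|L\|^{-2}$ and $B=\mathrm{Id}-cL^\top L$. Then $\|B\|<1$ and

$$L^{-1}=c\sum_{n\ge0}B^nL^\top .$$

Since $L$ couples only neighbouring indices, each column of the $n$-th term has $O(n+1)$ nonzero entries, each of size $O(\|B\|^n)$. The series therefore converges in $\mathcal M$, and $L$ is invertible in $\mathcal M$.

Let $\sigma=\operatorname{diag}(1,-1)$. Since $D_+^\top=-D_-$, the operator $\sigma L$ is symmetric. So is its inverse $L^{-1}\sigma$, which gives the three symmetries in (14).

Along the solution from (A), $L(t)$ is $C^1$ in $\mathcal M$ with $\dot L=b$. Hence $G=L^{-1}$ is $C^1$ in $\mathcal M$ and satisfies (13).

Conversely, take any solution of (1), (13) with the same datum, and put $W=LG-\mathrm{Id}$. Then

$$\dot W=bG-LGbG=-WbG,\qquad W(0)=0,$$

so $W=0$. As long as $X$ lies in $\Omega_\varepsilon$, the matrix of $G$ is therefore that of $L^{-1}$, and $X$ solves (1)–(2). By uniqueness, $X$ is the solution from (A), which never leaves $\Omega_\varepsilon$. $\square$

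This completes the proof of the theorem.
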